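\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptions}{Assumptions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{Minimax Rates for Recovering Multiple Tracks\\ from Unlabeled Data Without Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $k$ targets move along smooth trajectories and that we record $n$ noisy positions without being told which target produced which.
Estimators of $k$-means type are known to converge in this problem, but not to the true trajectories.
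We determine how well the true trajectories can be recovered when they may cross, touch or merge.
For trajectories in $H^s$ and Gaussian or other smooth noise, the minimax error is of exact order $n^{-s/((4k-2)s+1)}$.
If at most $r$ targets are ever close together then $r$ replaces $k$, so separated targets are recovered as quickly as if the data were labeled.
Knowing how often each target is observed does not help in general, but if these frequencies are equal then $4r-2$ improves to $2r$.
The upper bounds hold for every known noise law and, for constant frequencies and generic trajectories, for unknown centered noise with finite variance.
With known noise and frequencies bounded below, the first rate is attained by convex programming followed by a fit of fixed dimension at each time, with no search over data associations.
\end{abstract}

\section{Introduction}

Observations of several moving targets often arrive without labels.
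To estimate a trajectory one would like to know which observations belong to it, and to decide this one would like to know the trajectories.
Thorpe and Johansen~\cite{TJ} call this the smoothing-data association problem.
They show that a penalized $k$-means estimator, restricted to tracks that stay a fixed distance apart, converges along subsequences to a minimizer of a limiting functional, and they give a rate.
As they point out, that minimizer need not be the truth, and they regard recovery of the true tracks as infeasible in general.
In this paper we show that the true tracks can be recovered, with or without separation, and we find the best possible rate.

Let $T=[0,1]^q$. We observe independent pairs $(t_i,y_i)\in T\times\R^d$, $i=1,\dots,n$, with
\begin{equation}\label{eq:model}
y_i=\mu^\dagger_{\varphi(i)}(t_i)+\epsilon_i,\qquad \mathbb{P}(\varphi(i)=j\mid t_i)=p^\dagger_j(t_i),\quad j=1,\dots,k.
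\end{equation}
The label $\varphi(i)$ is hidden, $t_i$ has density $\phi_T$, and $\epsilon_i$ has law $\phi_0$ and is independent of $(t_i,\varphi(i))$.
The model of~\cite{TJ} is the case $q=1$ with constant weights $p_j^\dagger$.
We let the weights vary, so that targets may appear and disappear, and we allow $q>1$, which covers nonparametric mixtures of regressions.
We continue to call $t$ the time.

Two targets that meet may be able to exchange identities without changing the law of the data.
For a parameter $\theta=(\mu,p)$ we therefore work with the configuration $G_\theta(t)=\sum_j p_j(t)\delta_{\mu_j(t)}$ and the loss
\[ \Loss(\theta,\theta')=\Big(\int_T W_1\big(G_\theta(t),G_{\theta'}(t)\big)^2\dd t\Big)^{1/2}, \]
where $W_1$ is the Wasserstein distance, a standard measure of error in tracking~\cite{HM}.
For separated tracks, and for almost every known weight vector without any separation, $\Loss$ controls the $L^2$ error of each individual track (Corollary~\ref{cor:label}).

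Suppose that the tracks and weights lie in a ball of $H^s$, $s>q/2$, and that at most $r$ targets are close together at any one time.
The case $r=1$ is the separation condition of~\cite{TJ}, and $r=k$ is no condition at all.
Our first result (Theorems~\ref{thm:known} and~\ref{thm:lower}) is that the minimax error is of exact order
\begin{equation}\label{eq:rate}
\gamma_n(m)=n^{-\frac{s}{2ms+q}},\qquad
m=\begin{cases}2r-1 & \text{for unknown weights,}\\ 2r-1&\text{for known constant weights with a unique smallest one,}\\ r&\text{for equal weights.}\end{cases}
\end{equation}
There are no logarithmic factors.
The upper bound holds for every known noise law and the lower bound for smooth ones.
When $r=1$ this is the rate for labeled data~\cite{Stone}.

In~\cite{TJ} the noise law is not assumed to be known.
Our second result (Theorem~\ref{thm:unknown}) is that, for constant weights, this does not change the rates, provided that there are two times at which the targets are distinct and no displacement between two targets is repeated.
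Some condition is needed, since a rigid formation can be confused with noise.
The third result (Theorem~\ref{thm:convex}) concerns computation.
For $q=1$, known noise and weights bounded below, the rate $\gamma_n(2k-1)$ is attained by solving convex programs of size $O(n)$ and then, at each time of interest, a problem whose size does not depend on $n$.

The closest earlier work on~\eqref{eq:model} is by Aragam and Yang~\cite{AY}.
They prove uniform consistency for intersecting curves when the weights are distinct, the noise is a Gaussian convolved with a compactly supported law, and at some point the curves are separated by more than twice the diameter of that support.
Huang, Li and Wang~\cite{HLW} prove asymptotic normality at a fixed point for Gaussian noise and transversal curves.
Butucea, Ngueyep Tzoumpe and Vandekerkhove~\cite{BNV} obtain pointwise rates for two components with symmetric noise.
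Kitamura and Laage~\cite{KL} prove identifiability for non-parallel curves, allowing each its own noise law, and construct an estimator with a polynomial rate.
Parametric curves are treated in~\cite{DDN}.
None of these papers gives the minimax rate for tracks that may coalesce.

Much more is known for stationary targets, where~\eqref{eq:model} is a finite mixture.
Heinrich and Kahn~\cite{HK} found the minimax rate $n^{-1/(4k-2)}$.
Wu and Yang~\cite{WY} attained it by moments and polynomial interpolation, and Doss et al.~\cite{DWYZ} treated $d>1$ by projecting onto lines.
For equal weights the rate is $n^{-1/(2k)}$~\cite{HMLM}.
Known unequal weights are studied for two components in~\cite{MH} and, in another setting that also uses subset sums to label atoms, in~\cite{YL}.
The stationary rates are the formal limits of~\eqref{eq:rate} as $s\to\infty$.

The stationary theory does not transfer directly.
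It says that an error $\tau$ in the moments of a configuration can cause an error $\tau^{1/m}$ in the configuration.
Here the moments are regression functions, estimable at rate $n^{-s/(2s+q)}$, and combining the two facts gives only $n^{-s/(2ms+mq)}$.
Averages of the moments over a window of width $h$ are known more accurately.
However, they are no longer the moments of $k$ points, and the error $h^s$ of a local polynomial approximation is much larger than the signal $h^{ms}$ that has to be detected.
Our main tool (Theorem~\ref{thm:stab}) is a deterministic inequality $\Loss\lesssim h^s+\tau^{1/m}$, in which $\tau$ involves only weighted window averages and the approximation error is not raised to the power $1/m$.

We use the interpolation and projection ideas of~\cite{WY,DWYZ}, and three other devices have a history.
Fitting by making local sums of residuals small goes back to Nemirovski~\cite{Nem}, see also~\cite{DK}.
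Removing an unknown convolution factor by cross-multiplication is used in~\cite{XLTK,GR}.
Describing clusters as the zeros of a polynomial is Prony's method, which appears in~\cite{Lindsay,VMS,PTF} and, with debiased moments, in~\cite{GMSS}.

Section~\ref{sec:prelim} collects some elementary tools.
Sections~\ref{sec:known} and~\ref{sec:unknown} treat known and unknown noise.
Section~\ref{sec:convex} gives the convex program and Section~\ref{sec:lower} the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $s>q/2$ is an integer and $H^s$ is the Sobolev space on $T$, of real, complex or vector valued functions as the context requires.
We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $k,d,q,s$ and on the constants $R,\delta,\omega$ fixed in Section~\ref{sec:known}.
We use two standard facts, see~\cite[Chapter 13]{Taylor} and~\cite[Chapter 4]{BS}.
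\begin{itemize}
\item[(S1)] $H^s$ embeds compactly in $C(T)$, $\|fg\|_{H^s}\lesssim\|f\|_{H^s}\|g\|_{H^s}$, and composition with a fixed smooth function maps bounded subsets of $H^s$ to bounded subsets.
\item[(S2)] For each $f\in H^s$ there is a polynomial $P$ of degree less than $s$ with $\|f-P\|_{H^s}\lesssim\|\nabla^sf\|_{L^2}$. In particular $\|f\|_{H^s}\lesssim\|f\|_{L^\infty}+\|\nabla^sf\|_{L^2}$.
\end{itemize}

The first lemma reverses the product inequality for functions that are nearly polynomial.

\begin{lemma}\label{lem:product}
There is $K=K(k,q,s)$ with the following property.
If $l\le k^2+1$ and the complex valued functions $f_1,\dots,f_l\in H^s$ satisfy $\|f_i\|_{L^\infty}\ge K\|\nabla^sf_i\|_{L^2}$, then $\|\prod_if_i\|_{L^2}\ge K^{-1}\prod_i\|f_i\|_{H^s}$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $K\to\infty$, a common $l$ and $\|f_i\|_{H^s}=1$.
Then $\|\nabla^sf_i\|_{L^2}\to0$.
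By (S2), along a subsequence each $f_i$ converges in $H^s$ to a polynomial of norm one.
The product of these polynomials is zero, which is impossible.
\end{proof}

\subsection{Cuts and Divided Differences}

Let $G,G'$ be probability measures on a Euclidean space with $G-G'=\sum_{i=1}^Nw_i\delta_{x_i}$.
Points may be repeated and weights may vanish.
A \emph{cut} is a nonempty proper subset $S$ of the indices, and we put
\[ w_S=\sum_{i\in S}w_i,\qquad \gap(S)=\min_{i\in S,\,j\notin S}|x_i-x_j|. \]
Recall that $W_1(G,G')$ is the supremum of $\int f\dd(G-G')$ over $1$-Lipschitz $f$.

\begin{lemma}\label{lem:cut}
We have $\max_S|w_S|\gap(S)\le W_1(G,G')\le N\max_S|w_S|\gap(S)$.
\end{lemma}

\begin{proof}
For the first inequality take $f(x)=(\gap(S)-\min_{i\in S}|x-x_i|)_+$.
For the second take a spanning tree of the indices of least total length.
Deleting an edge $(i,j)$ leaves a component $S\ni i$, and $\gap(S)=|x_i-x_j|$ by minimality.
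The measure $G-G'$ is the sum over the edges of $w_S(\delta_{x_i}-\delta_{x_j})$.
\end{proof}

Now let $z_1,\dots,z_N\in\mathbb{C}$.
We write $f[z_I]$ for the divided difference of a holomorphic function $f$ at the nodes $(z_i)_{i\in I}$, which may be repeated; see~\cite{deBoor}.
The Hermite interpolant $L$ of $f$ at $z_1,\dots,z_N$ and its error are given by Newton's formulas
\begin{equation}\label{eq:newton}
L(y)=\sum_{b=1}^Nf[z_1,\dots,z_b]\prod_{i<b}(y-z_i),\qquad f(y)-L(y)=f[z_1,\dots,z_N,y]\prod_{i\le N}(y-z_i).
\end{equation}
For a cut $S$ with positive gap, let $\chi_S$ equal $1$ near the points $z_i$ with $i\in S$, and $0$ near the others.
For $F\subset S\times S^c$ put $\Delta_F=\prod_{(i,j)\in F}(z_i-z_j)$.

\begin{lemma}\label{lem:tree}
The divided difference $\chi_S[z_I]$ is a sum of at most $2^{|I|}$ terms $\pm1/\Delta_F$, where each $F\subset S\times S^c$ is the edge set of a spanning tree of $I$.
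The trees and signs depend only on $I$ and $S$.
\end{lemma}

\begin{proof}
If $I$ lies on one side of the cut then $\chi_S[z_I]=0$, except when $I$ is a single element of $S$, in which case it equals $1=1/\Delta_\emptyset$.
Otherwise choose $i\in I\cap S$ and $j\in I\setminus S$, and apply induction to
$\chi_S[z_I]=(\chi_S[z_{I\setminus j}]-\chi_S[z_{I\setminus i}])/(z_i-z_j)$.
The edge $(i,j)$ attaches the missing vertex to each tree.
\end{proof}

\begin{lemma}\label{lem:dir}
There are a finite set $V$ of unit vectors in $\R^d$ and $c>0$ such that, for any list of at most $2k^2$ points $x_i\in\R^d$, some $v\in V$ satisfies $|v\cdot(x_i-x_j)|\ge c|x_i-x_j|$ for all $i,j$.
We call such a $v$ \emph{good} for these points.
\end{lemma}

\begin{proof}
For small $c$, no $4k^4$ sets of the form $\{v:|v\cdot u|<2c\}$ with $|u|=1$ can cover the unit sphere, since their total measure is too small.
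Let $V$ be a $c$-net of the sphere.
\end{proof}

\subsection{Window Norms}

Let $1/h$ be a positive integer and partition $T$ into cubes $Q$ of side $h$, which we call windows.
If $t_Q$ is the lower corner of $Q$, put $f_Q(u)=f(t_Q+hu)$ for $u\in T$.
By scaling and (S2),
\begin{equation}\label{eq:scale}
h^q\sum_Q\|\nabla^sf_Q\|_{L^2}^2=h^{2s}\|\nabla^sf\|_{L^2}^2,\qquad h^q\sum_Q\|f_Q\|_{H^s}^2\le\|f\|_{H^s}^2,\qquad \|f_Q\|_{H^s}\lesssim\|f\|_{H^s}.
\end{equation}
If $q\ge2$ let $\B=H^s$.
If $q=1$ let $\B$ be the space of absolutely continuous functions with norm $|f(1)|+\int_0^1|f'|$.
In both cases $\|fg\|_\B\lesssim\|f\|_\B\|g\|_\B$ and $\|f\|_{L^\infty}\lesssim\|f\|_\B\lesssim\|f\|_{H^s}$.
For a complex measure $\rho$ on $T$ define
\[ [\rho]_Q=h^{-q}\sup\Big\{\Big|\int_Qf\dd\rho\Big|:\|f_Q\|_\B\le1\Big\},\qquad [\rho]_h=\Big(h^q\sum_Q[\rho]_Q^2\Big)^{1/2}. \]
We identify a density with its measure, and for vector measures we add the norms of the coordinates.
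When $q=1$, integration by parts gives $[\rho]_Q=h^{-1}\sup_u|\rho(Q\cap[0,u])|$, a maximal partial sum.
From~\eqref{eq:scale} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mult}
[f\rho]_h\lesssim\|f\|_{H^s}[\rho]_h,\qquad \Big|\int_Tf\dd\rho\Big|\lesssim\|f\|_{H^s}[\rho]_h.
\end{equation}

\begin{lemma}\label{lem:noise}
Let $(t_i,U_i)\in T\times\mathbb{C}$ be independent and identically distributed and let $\rho=\frac1n\sum_iU_i\delta_{t_i}$.
Then $\E[\rho-\E\rho]_h^2\lesssim\E|U_1|^2/(nh^q)$.
\end{lemma}

\begin{proof}
It is enough to show that $h^{2q}\,\E[\rho-\E\rho]_Q^2\lesssim n^{-1}\E\big(|U_1|^2\mathbb{I}_{t_1\in Q}\big)$ and sum over $Q$.
For $q\ge2$ this is the additivity of variances in the Hilbert space $(H^s)^*$, in which point masses are uniformly bounded.
For $q=1$ symmetrize with independent signs, condition on the data, order the observations by time and apply Doob's $L^2$ maximal inequality.
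\end{proof}

\section{Known Noise}\label{sec:known}

Fix $R\ge1$, $\delta>0$ and $r\in\{1,\dots,k\}$.
Let $\Theta_r$ be the set of $\theta=(\mu,p)$ such that $\|\mu_j\|_{H^s}\le R$ and $\|p_j\|_{H^s}\le R$ for all $j$, and such that at every time $t$, $p(t)$ is a probability vector and
\[ \text{any $r+1$ of the points }\mu_1(t),\dots,\mu_k(t)\text{ have diameter at least }\delta. \]
For a probability vector $p$, let $\Theta_r(p)$ be the subset on which the weights are constant and equal to $p$.
These sets are compact in the uniform topology.
In $\Theta_k$ weights may vanish and tracks may coincide, so $k$ is only an upper bound on the number of targets.

\begin{assumptions}\leavevmode
\begin{enumerate}
\item The data are independent and follow~\eqref{eq:model}, and $R^{-1}\le\phi_T\le R$.
\item The law $\phi_0$ is centered and $\E|\epsilon_1|^2\le R$.
\item The law $\phi_0$ has a positive density of class $C^{2k-1}$, also written $\phi_0$, and for $l\le2k-1$
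\[ \int_{\R^d}\sup_{a,b\in[0,1]}\frac{|\partial_1^l\phi_0(y-a\mathbf{e}_1)|^2}{\phi_0(y-b\mathbf{e}_1)}\dd y<\infty, \]
where $\mathbf{e}_1$ is the first coordinate vector.
\end{enumerate}
\end{assumptions}

Only Assumption 1 is needed in this section, and no estimator below uses $\phi_T$.
Assumption 2 replaces knowledge of $\phi_0$ in Section~\ref{sec:unknown}.
Assumption 3, which Gaussian and Student laws satisfy, is used only for lower bounds.

Let $R_0$ be a bound for $\|\mu_j\|_{L^\infty}$ on $\Theta_k$, and let $\hat\phi_0$ be the characteristic function of $\phi_0$.
Fix $\omega>0$ so small that
\[ 2k^2\omega R_0\le1\qquad\text{and}\qquad|\hat\phi_0(\xi)|\ge\tfrac12\quad\text{for }|\xi|\le2k^2\omega. \]
This is possible for every $\phi_0$.
For $|x|,|x'|\le2R_0$ and $v\in V$, both $|e^{\ii\omega v\cdot x}-e^{\ii\omega v\cdot x'}|$ and $|\sin(\omega v\cdot x)-\sin(\omega v\cdot x')|$ are comparable to $|v\cdot(x-x')|$.
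We use only the finite set of frequencies $\Xi=\{l\omega v: v\in V,\ l\in\mathbb{Z},\ |l|\le2k^2\}$.
Put
\[ \Psi_{\theta,\xi}(t)=\sum_jp_j(t)e^{\ii\xi\cdot\mu_j(t)},\qquad \rho_\xi=\frac1n\sum_{i=1}^ne^{\ii\xi\cdot y_i}\delta_{t_i}, \]
so that $\E\rho_\xi=\hat\phi_0(\xi)\Psi_{\theta^\dagger,\xi}\phi_T$.
Our criterion is
\[ f_n(\theta)=\sum_{\xi\in\Xi}\big[\rho_\xi-\hat\phi_0(\xi)\Psi_{\theta,\xi}\,\rho_0\big]_h,\qquad 1/h=\big\lceil n^{1/(2ms+q)}\big\rceil. \]
Here and later we minimize a continuous criterion over a compact set, and we take a measurable choice of minimizer.

\begin{theorem}\label{thm:known}
Let $\Theta$ be a closed subset of $\Theta_r$.
Let $m=r$ if all weights in $\Theta$ equal $1/k$, and $m=2r-1$ otherwise.
Under Assumption 1, a minimizer $\theta^n$ of $f_n$ over $\Theta$ satisfies
\[ \sup_{\theta^\dagger\in\Theta}\E\,\Loss(\theta^n,\theta^\dagger)^2\lesssim\gamma_n(m)^2. \]
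\end{theorem}

\begin{corollary}\label{cor:label}
Let $\theta^n=(\mu^n,p^n)$ be as in Theorem~\ref{thm:known}. The following hold uniformly in $\theta^\dagger\in\Theta$.
\begin{itemize}
\item[(i)] If $\Theta\subset\Theta_r(p)$ and the $2^k$ subset sums of $p$ are distinct, then $\E\sum_j\|\mu^n_j-\mu^\dagger_j\|_{L^2}^2\lesssim\gamma_n(m)^2$, with a constant that also depends on $p$.
\item[(ii)] If $r=1$ and all weights in $\Theta$ are at least $\delta$, then $\E\min_\sigma\sum_j\|\mu^n_{\sigma(j)}-\mu^\dagger_j\|_{L^2}^2\lesssim\gamma_n(1)^2$, the minimum being over permutations.
\end{itemize}
\end{corollary}

Both follow from the inequality of the next subsection.

\subsection{The Stability Inequality}

Define $\tau_h(\theta,\theta')=\sum_{\xi\in\Xi}[(\Psi_{\theta,\xi}-\Psi_{\theta',\xi})\phi_T]_h$.

\begin{theorem}\label{thm:stab}
Let $\theta,\theta'\in\Theta_r$ and $\phi_T\ge R^{-1}$.
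Let $m=r$ if all weights of both parameters equal $1/k$, and $m=2r-1$ otherwise.
Then for every window width $h$,
\[ \Loss(\theta,\theta')\lesssim h^s+\tau_h(\theta,\theta')^{1/m}. \]
\end{theorem}

The idea is to write the mass imbalance across a cut as an exact combination of moment differences.
The coefficients depend on the tracks of both parameters, so they are smooth in time and can serve as test functions.
Because the identity is exact, no approximation error is amplified.

\begin{proof}
Pool the two parameters by setting $x_j=\mu_j$, $w_j=p_j$, $x_{k+j}=\mu_j'$ and $w_{k+j}=-p_j'$ for $j\le k$.
For $v\in V$ let $z_i^v=e^{\ii\omega v\cdot x_i}$, which is bounded in $H^s$.
For a window $Q$ put
\[ \beta_Q=\sum_i\|\nabla^s(w_i)_Q\|_{L^2}+\sum_{i,v}\|\nabla^s(z_i^v)_Q\|_{L^2},\qquad \tau_Q=\sum_{\xi\in\Xi}[(\Psi_{\theta,\xi}-\Psi_{\theta',\xi})\phi_T]_Q. \]
By~\eqref{eq:scale} we have $h^q\sum_Q\beta_Q^2\lesssim h^{2s}$.
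By the inequalities of Jensen and Minkowski, $h^q\sum_Q\tau_Q^{2/m}\le\tau_h^{2/m}$.
It therefore suffices to fix $t_0\in Q$ and prove that
\begin{equation}\label{eq:local}
W:=W_1\big(G_\theta(t_0),G_{\theta'}(t_0)\big)\lesssim\beta_Q+\tau_Q^{1/m}.
\end{equation}
We may assume that $W>0$.

\paragraph*{Step 1:} \textit{Choice of a cut.}
In this step all functions are evaluated at $t_0$.
Join $i$ and $j$ if $|x_i-x_j|<\delta/(2k)$.
Each connected component has diameter less than $\delta$, so it contains at most $r$ indices from each parameter.
Lemma~\ref{lem:cut} gives a cut $S$ with $W\lesssim|w_S|\gap(S)$.
Some component $\Gamma$ has $|w_{S\cap\Gamma}|\ge|w_S|/(2k)$, and since the points are bounded,
\[ \gap(S\cap\Gamma)\ge\min\{\gap(S),\delta/(2k)\}\gtrsim\gap(S). \]
We may thus assume that $S\subset\Gamma$.
Choose $v$ good for the points $x_i(t_0)$, write $z_i=z_i^v$, and put
\[ a=|w_S(t_0)|\le1,\qquad \ell=\min_{i\in S,\,j\notin S}|z_i(t_0)-z_j(t_0)|\le2. \]
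Then $W\lesssim a\ell$.
If $\min\{a,\ell\}\le K\beta_Q$, with $K$ from Lemma~\ref{lem:product}, then~\eqref{eq:local} holds.
So assume that $a,\ell>K\beta_Q$.
The sets $S,\Gamma$ and the direction $v$ are now fixed for the whole window.

\paragraph*{Step 2:} \textit{An algebraic identity.}
Let $E=S\times S^c$ and $M_l=\sum_iw_iz_i^l=\Psi_{\theta,l\omega v}-\Psi_{\theta',l\omega v}$.
We claim that at all times
\begin{equation}\label{eq:identity}
\Delta_E\,w_S=\sum_F\sum_{l=0}^{2k-1}c_{F,l}(z)\,\Delta_{E\setminus F}\,M_l.
\end{equation}
Here $F$ runs over the subsets of $E$ having at most $m$ edges with both ends in $\Gamma$, and the $c_{F,l}$ are polynomials in $z_1,\dots,z_{2k}$ from a finite list that depends only on $k$.
As this is a polynomial identity, it is enough to prove it for distinct $z_i$.

Suppose first that $m=2r-1$.
Let $L$ interpolate $\chi_S$ at $z_1,\dots,z_{2k}$.
Then $w_S=\sum_iw_iL(z_i)$ is the combination of $M_0,\dots,M_{2k-1}$ whose coefficients are those of $L$.
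By~\eqref{eq:newton} and Lemma~\ref{lem:tree}, these coefficients are sums of terms $c(z)/\Delta_F$, with $c$ a polynomial and $F$ a tree.
A tree has at most $|\Gamma|-1\le2r-1$ edges inside $\Gamma$.
Multiplying by $\Delta_E$ gives~\eqref{eq:identity}.

Now suppose that the weights are equal.
Then $w_S$ is a nonzero constant.
By symmetry we may assume that $S$ contains exactly $b$ indices of $\theta'$, forming a set $B_0$, and more than $b$ indices of $\theta$.
Let $A$ consist of $b+1$ of the latter, and let $B$ consist of the indices of $\theta'$ outside $S$.
Write $\pi_I(y)=\prod_{i\in I}(y-z_i)$, $\pi=\pi_{\{1,\dots,k\}}$ and $\pi'=\pi_{B_0}\pi_B$.
Since $\pi(z_i)=0$ for $i\in A$ and $\pi_{B_0}$ is monic of degree $b$,
\[ \big((\pi'-\pi)\chi_S\big)[z_{A\cup B}]=\sum_{i\in A}\frac{\pi'(z_i)}{\pi_{(A\cup B)\setminus i}(z_i)}=\pi_{B_0}[z_A]=1. \]
By the Leibniz rule for divided differences, the left side is a sum of products $(\pi'-\pi)[z_J]\,\chi_S[z_I]$ with $I,J\subset A\cup B$.
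By Newton's identities, the coefficients of a monic polynomial of degree $k$ are polynomials in the first $k$ power sums of its roots.
Hence the coefficients of $\pi'-\pi$, and so also the numbers $(\pi'-\pi)[z_J]$, are combinations of $M_1,\dots,M_k$ with coefficients polynomial in $z$.
Expand $\chi_S[z_I]$ by Lemma~\ref{lem:tree}.
As $|(A\cup B)\cap\Gamma|\le(b+1)+(r-b)$, each tree has at most $r$ edges inside $\Gamma$.
Multiplying by $\Delta_Ew_S$ gives~\eqref{eq:identity}.

\paragraph*{Step 3:} \textit{Testing the identity against its left side.}
Let $g=\Delta_Ew_S$ and $N_{ij}=\|(z_i-z_j)_Q\|_{H^s}$.
Since $a,\ell>K\beta_Q$, Lemma~\ref{lem:product} applies to the factors of $g_Q$, and so
\begin{equation}\label{eq:reverse}
\|g_Q\|_{L^2}\gtrsim\|(w_S)_Q\|_{H^s}\prod_{E}N_{ij}\gtrsim\|g_Q\|_{H^s}.
\end{equation}
Multiply~\eqref{eq:identity} by $h^{-q}\bar g\phi_T$ and integrate over $Q$.
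The functions $c_{F,l}(z)_Q$ are bounded in $H^s$, so the definition of $[\,\cdot\,]_Q$ gives
\[ \|g_Q\|_{L^2}^2\lesssim\tau_Q\,\|g_Q\|_{H^s}\max_F\prod_{E\setminus F}N_{ij}. \]
With~\eqref{eq:reverse} this yields $a\lesssim\|(w_S)_Q\|_{H^s}\lesssim\tau_Q\max_F\prod_FN_{ij}^{-1}$.
Now $N_{ij}\gtrsim|z_i(t_0)-z_j(t_0)|$.
This is at least $\ell$ for every $(i,j)\in E$, and is $\gtrsim1$ when $j\notin\Gamma$.
Therefore $a\ell^m\lesssim\tau_Q$.
Finally $W^m\lesssim(a\ell)^m\le a\ell^m$, which proves~\eqref{eq:local}.
\end{proof}

\subsection{Rates of Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Let $\eta=\sum_{\xi\in\Xi}[\rho_\xi-\E\rho_\xi]_h$, so that $\E\eta^2\lesssim1/(nh^q)$ by Lemma~\ref{lem:noise}.
Define $f_\infty$ by replacing each $\rho_\xi$ in $f_n$ by its mean.
By~\eqref{eq:mult}, $\sup_\Theta|f_n-f_\infty|\lesssim\eta$.
Since $f_\infty(\theta^\dagger)=0$ and $|\hat\phi_0|\ge\frac12$ on $\Xi$, it follows that $\tau_h(\theta^n,\theta^\dagger)\le2f_\infty(\theta^n)\lesssim\eta$.
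Theorem~\ref{thm:stab} and Jensen's inequality give
\[ \E\,\Loss(\theta^n,\theta^\dagger)^2\lesssim h^{2s}+(nh^q)^{-1/m}\lesssim\gamma_n(m)^2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:label}]
Write $W(t)=W_1(G_{\theta^n}(t),G_{\theta^\dagger}(t))$.

(i) Fix $t$ and $j$, and take a shortest spanning tree of the $2k$ pooled points.
The longest edge on the path from $\mu_j^n(t)$ to $\mu_j^\dagger(t)$ defines a cut $S$ that separates them, with $\gap(S)\ge|\mu^n_j(t)-\mu_j^\dagger(t)|/(2k)$.
Its weight $w_S$ is the difference of the sums of $p$ over two different subsets, so $|w_S|\ge c(p)>0$.
By Lemma~\ref{lem:cut}, $|\mu^n_j(t)-\mu^\dagger_j(t)|\le2kW(t)/c(p)$.

(ii) We show that $\min_\sigma\sum_j\|\mu^n_{\sigma(j)}-\mu_j^\dagger\|_{L^2}\lesssim\Loss(\theta^n,\theta^\dagger)$.
The left side is bounded, so we may assume that the loss is below a small constant.
By equicontinuity, $W<\delta^2/3$ everywhere.
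Each $\mu_j^\dagger(t)$ then lies within $W(t)/\delta<\delta/3$ of some $\mu^n_{\sigma_t(j)}(t)$.
By separation, $\sigma_t$ is a uniquely determined permutation and is locally constant in $t$.
It is therefore constant.
\end{proof}

\section{From Known to Unknown Noise}\label{sec:unknown}

When $\phi_0$ is unknown the tracks need not be identifiable.
Two equally weighted tracks $\mu\pm a$, with noise equal to a Gaussian plus a random sign times $b$, give the same data when $a$ and $b$ are exchanged.
To exclude this, let $\Theta_r^*$ be the set of $\theta\in\Theta_r$ with constant weights $p_j\ge\delta$ for which there are times $t_*,u_*\in T$ such that
\begin{equation}\label{eq:twotimes}
\text{the $k^2$ points }\mu_i(t_*)+\mu_j(u_*)\text{ are pairwise at distance at least }\delta.
\end{equation}
The two times are not known to the estimator, and $\Theta_r^*$ is compact.
The tracks that satisfy~\eqref{eq:twotimes} for some $\delta>0$ form an open dense set, since for fixed $t_*\ne u_*$ the exceptions lie in finitely many proper closed subspaces.
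No relation between $\delta$ and the size of the noise is required.

Under Assumption 2 we have $|\hat\phi_0(\xi)-1|\le R|\xi|^2/2$, so $\omega$ can be chosen without knowing $\phi_0$.
Let $\bar\mu_\theta=\sum_jp_j\mu_j$ and $\rho_Y=\frac1n\sum_iy_i\delta_{t_i}$.
For complex numbers $b=(b_\xi)_{\xi\in\Xi}$ with $|b_\xi|\le1$, define
\[ f_n(\theta,b)=\sum_{\xi\in\Xi}\big[\rho_\xi-b_\xi\Psi_{\theta,\xi}\,\rho_0\big]_h+\big[\rho_Y-\bar\mu_\theta\,\rho_0\big]_h. \]

\begin{theorem}\label{thm:unknown}
Let $\Theta$ be a closed subset of $\Theta_r^*$, let $m$ and $h$ be as in Theorem~\ref{thm:known}, and let $(\theta^n,b^n)$ minimize $f_n(\theta,b)$ over $\theta\in\Theta$ and $b$.
Under Assumptions 1 and 2, the conclusions of Theorem~\ref{thm:known} and Corollary~\ref{cor:label} hold, uniformly in $\phi_0$.
\end{theorem}

We first prove identifiability, then a quantitative version of it, and deduce the theorem at the end of the section.
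A \emph{persistent offset} of a family of finitely supported measures is a nonzero vector that is a difference of two atoms in every member of the family.
Condition~\eqref{eq:twotimes} implies that $(G_\theta(t))_{t\in T}$ has no persistent offset.

\begin{lemma}\label{lem:ident}
Let $(G_t)$ and $(G'_t)$ be families of finitely supported probability measures on $\R^d$, neither having a persistent offset.
If $G_t*G_u'=G_t'*G_u$ for all $t,u$, then each $G'_t$ is a translate of $G_t$.
\end{lemma}

\begin{proof}
Order $\R^d$ lexicographically.
The lowest term of a nonzero finitely supported signed measure is $c\delta_x$, where $x$ is its least atom and $c$ is the mass there.
The lowest term of a convolution is the convolution of the lowest terms.
Translate $G_t$ and $G_t'$, and multiply them by positive numbers, to obtain measures $A_t$ and $A_t'$ with lowest term $\delta_0$.
Then $A_t*A_u'=A_t'*A_u$, and so
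\[ (A'_t-A_t)*A_u=(A_u'-A_u)*A_t. \]
Hence either $A_t'=A_t$ for all $t$, or all the measures $A_t'-A_t$ have the same lowest term $c\delta_x$, where $x\neq0$.
If $c<0$ then $x$ is an atom of every $A_t$, and so it is a persistent offset of $(G_t)$.
If $c>0$ it is a persistent offset of $(G_t')$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $\theta,\theta'\in\Theta_r^*$, $R^{-1}\le\phi_T\le R$ and $|\lambda_\xi|\le2$ for $\xi\in\Xi$.
Put $e_\xi=\Psi_{\theta,\xi}-\lambda_\xi\Psi_{\theta',\xi}$ and, for any $h$,
\[ \kappa=\sum_{\xi\in\Xi}[e_\xi\phi_T]_h+[(\bar\mu_\theta-\bar\mu_{\theta'})\phi_T]_h. \]
Then $\max_\xi|\lambda_\xi-1|\lesssim\kappa$.
\end{lemma}

\begin{proof}
If not, there is a sequence of $(\theta,\theta',\lambda,\phi_T,h)$ whose $N$th term satisfies $\max_\xi|\lambda_\xi-1|>N\kappa$.
We suppress the index.
Then $\kappa\to0$, and along a subsequence $\theta\to\theta^\infty$ and $\theta'\to\theta'^\infty$ uniformly, and $\lambda$ converges.
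The constants in $O(\kappa)$ below may depend on these limits but not on the index.
Define
\begin{equation}\label{eq:cross}
C_\xi(t,u)=\Psi_{\theta,\xi}(t)\Psi_{\theta',\xi}(u)-\Psi_{\theta',\xi}(t)\Psi_{\theta,\xi}(u)=e_\xi(t)\Psi_{\theta',\xi}(u)-\Psi_{\theta',\xi}(t)e_\xi(u).
\end{equation}

\paragraph*{Step 1:} \textit{The limits have the same configurations.}
By~\eqref{eq:mult} with $f=\bar e_\xi$ we have $\|e_\xi\|_{L^2}^2\lesssim\kappa$, and likewise $\|\bar\mu_\theta-\bar\mu_{\theta'}\|_{L^2}^2\lesssim\kappa$.
In the limit, therefore, the means agree at all times and the Fourier transform of
\[ G_{\theta^\infty}(t)*G_{\theta'^\infty}(u)-G_{\theta'^\infty}(t)*G_{\theta^\infty}(u) \]
vanishes on $\Xi$.
This measure has at most $2k^2$ atoms.
For a good direction $v$, the map $x\mapsto e^{\ii\omega v\cdot x}$ is injective on them.
A Vandermonde matrix with distinct nodes is invertible, so the measure is zero.
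Lemma~\ref{lem:ident} and the equality of the means give $G_{\theta^\infty}=G_{\theta'^\infty}$.

\paragraph*{Step 2:} \textit{Linearization at two times.}
Let $t_*,u_*$ satisfy~\eqref{eq:twotimes} for $\theta^\infty$.
At each of these times the limiting configuration has $k$ distinct atoms.
Let $\sigma$ and $\sigma'$ be the permutations that match the tracks of $\theta^\infty$ to those of $\theta'^\infty$ at $t_*$ and at $u_*$ respectively.
Put
\[ w_{ij}=p_ip'_{\sigma'(j)},\quad x_{ij}=\mu_i(t)+\mu'_{\sigma'(j)}(u),\qquad w_{ij}'=p'_{\sigma(i)}p_j,\quad x'_{ij}=\mu'_{\sigma(i)}(t)+\mu_j(u). \]
Then $(C_\xi)_\xi=\Phi(w,x)-\Phi(w',x')$, where $\Phi(w,x)=(\sum_{ij}w_{ij}e^{\ii\xi\cdot x_{ij}})_{\xi\in\Xi}$.
At $(t_*,u_*)$, both $(w,x)$ and $(w',x')$ converge to the same point $(w^\infty,x^\infty)$, which has positive weights and distinct positions.

The differential of $\Phi$ at this point is injective.
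Indeed, let $(\dot w,\dot x)$ lie in its kernel, and choose $v$ good for the $2k^2$ points $x_{ij}^\infty$ and $x_{ij}^\infty+\dot x_{ij}$.
The numbers $z_{ij}=e^{\ii\omega v\cdot x^\infty_{ij}}$ are distinct, and
\[ \sum_{ij}\big(\dot w_{ij}+\ii l\omega\,w^\infty_{ij}\,v\cdot\dot x_{ij}\big)z_{ij}^l=0,\qquad 0\le l<2k^2. \]
This confluent Vandermonde system forces $\dot w=0$ and $v\cdot\dot x_{ij}=0$.
As $v$ is good, $\dot x=0$.

Hence $\Phi$ has a smooth local left inverse.
By the fundamental theorem of calculus, near $(w^\infty,x^\infty)$ each coordinate of $(w-w',x-x')$ is a combination of the $C_\xi$ and their conjugates $C_{-\xi}$, with coefficients that are smooth in $(w,x,w',x')$.
After shrinking the neighborhood we may extend these coefficients smoothly to the whole space.
By equicontinuity this representation is valid, far enough along the sequence, for $(t,u)$ in a fixed neighborhood $U_1\times U_2$ of $(t_*,u_*)$.

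Take fixed nonzero smooth functions $\psi_1,\psi_2\ge0$ supported in $U_1,U_2$.
Let $\langle\,\cdot\,\rangle$ denote the average over $(t,u)$ with density proportional to $\psi_1(t)\phi_T(t)\psi_2(u)\phi_T(u)$.
Let $F$ be any fixed smooth function of $p,p',\mu(t),\mu'(t),\mu(u),\mu'(u)$.
By (S1) it is bounded in $H^s$ as a function of either time variable, uniformly in the other.
Apply~\eqref{eq:mult} in $t$ to the first term on the right of~\eqref{eq:cross}, and in $u$ to the second.
This gives $\langle FC_\xi\rangle=O(\kappa)$ for every such $F$, and therefore
\begin{equation}\label{eq:weakclose}
\langle F\,(w_{ij}'-w_{ij})\rangle=O(\kappa),\qquad\langle F\,(x_{ij}'-x_{ij})\rangle=O(\kappa).
\end{equation}

\paragraph*{Step 3:} \textit{The contradiction.}
Taking $F=1$ and summing over $j$ gives $p'_{\sigma(i)}-p_i=O(\kappa)$.
Put $D_i(t)=\mu'_{\sigma(i)}(t)-\mu_i(t)$ and $c=\langle\mu'_{\sigma'(1)}(u)-\mu_1(u)\rangle$.
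If $F$ does not involve $u$, then~\eqref{eq:weakclose} with $j=1$ reads
\[ \langle FD_i\rangle=\langle F\rangle c+O(\kappa). \]
In particular $\langle\bar\mu_{\theta'}(t)-\bar\mu_\theta(t)\rangle=c+O(\kappa)$.
The left side is $O(\kappa)$ by~\eqref{eq:mult}, so $c=O(\kappa)$ and $\langle FD_i\rangle=O(\kappa)$.
Now
\[ \Psi_{\theta',\xi}(t)-\Psi_{\theta,\xi}(t)=\sum_i\ii p_i\,\xi\cdot D_i(t)\int_0^1e^{\ii\xi\cdot(\mu_i(t)+aD_i(t))}\dd a+O(\kappa), \]
so this difference has average $O(\kappa)$.
Since also $\langle e_\xi(t)\rangle=O(\kappa)$, we get $(1-\lambda_\xi)\langle\Psi_{\theta',\xi}(t)\rangle=O(\kappa)$.
The choice of $\omega$ ensures that $\operatorname{Re}\Psi_{\theta',\xi}\ge\cos1$.
Hence $\lambda_\xi-1=O(\kappa)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Let $\eta'=\eta+[\rho_Y-\E\rho_Y]_h$.
By Lemma~\ref{lem:noise} and Assumption 2, $\E\eta'^2\lesssim1/(nh^q)$.
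As before, $f_n$ is uniformly within a multiple of $\eta'$ of the criterion in which the empirical measures are replaced by their means, and the latter vanishes at $(\theta^\dagger,\hat\phi_0)$.
So $\kappa\lesssim\eta'$ in Lemma~\ref{lem:ratio} for $\theta=\theta^\dagger$, $\theta'=\theta^n$ and $\lambda_\xi=b^n_\xi/\hat\phi_0(\xi)$.
Since $[\Psi_{\theta^n,\xi}\phi_T]_h\lesssim1$, that lemma gives
\[ \tau_h(\theta^\dagger,\theta^n)\lesssim\kappa+\max_\xi|\lambda_\xi-1|\lesssim\eta'. \]
The proofs of Theorem~\ref{thm:known} and Corollary~\ref{cor:label} now apply unchanged.
\end{proof}

\section{A Convex Program}\label{sec:convex}

The criteria above, like the $k$-means criterion, are not convex.
In this section we fit the polynomial whose roots are the tracks, because the equations for its coefficients are linear.
We take $q=1$ and $k\ge2$, we assume that $\phi_0$ is known, and we put $m=2k-1$ and $1/h=\lceil n^{1/(2ms+1)}\rceil$.

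Fix $v\in V$, which we suppress from the notation, and let $z_j(t)=\sin(\omega v\cdot\mu_j^\dagger(t))$ and $M_l=\sum_jp_j^\dagger z_j^l$.
For $l\le m$, expand $\sin^l(\omega v\cdot x)$ in the exponentials $e^{\ii\xi\cdot x}$ and divide each term by $\hat\phi_0(\xi)$.
This gives a bounded real function $g_l$ with $\E(g_l(y_i)\mid t_i)=M_l(t_i)$.
The measure $\nu_l=\frac1n\sum_ig_l(y_i)\delta_{t_i}$ is a combination of the $\rho_\xi$, so $[\nu_l-M_l\phi_T]_h\lesssim\eta$.
For real $a=(a_0,\dots,a_{k-1})\in(H^s)^k$, put $a_k=1$ and $\pi_a(t,y)=\sum_{j\le k}a_j(t)y^j$.
Define $a^\dagger$ by $\pi_{a^\dagger}(t,y)=\prod_j(y-z_j(t))$.
By (S1), $\|a^\dagger\|_{H^s}\le R_1$ for a constant $R_1$ that does not depend on $\theta^\dagger\in\Theta_k$.

The estimator has three steps, of which the first two are carried out for each $v\in V$.
\begin{enumerate}
\item Let $\hat a$ minimize $\sum_{l=0}^{k-1}\big[\sum_{j=0}^ka_j\nu_{j+l}\big]_h$ subject to $\|a\|_{H^s}\le R_1$.
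\item Divide $[0,1]$ into $\lceil n^{1/3}\rceil$ equal bins. For $l<k$ let $\tilde M_l(t)$ be the average of $g_l(y_i)$ over the bin containing $t$, or zero if that bin is empty.
\item At a given time $t$, consider candidates $G=\sum_{j=1}^kw_j\delta_{x_j}$ with $|x_j|\le R_0$ and $w$ a probability vector.
Put $\tilde z_j=\sin(\omega v\cdot x_j)$, and let $D$ be the diameter of the set formed by the $\tilde z_j$ and the complex roots of $\pi_{\hat a}(t,\cdot)$.
Let $G^n(t)$ minimize
\[ J_t(G)=\sum_{v\in V}\bigg\{\Big(\frac{\max_j\pi_{\hat a}(t,\tilde z_j)^2}{D}\Big)^{1/m}+\max_{l<k}\Big|\sum_jw_j\tilde z_j^l-\tilde M_l(t)\Big|^{1/(k-1)}\bigg\}. \]
\end{enumerate}
The first term in the braces is at most $D$, and we set it to zero when $D=0$.

The criterion in the first step depends only on the values $a(t_i)$, through maximal partial sums.
We may therefore take $a$ in the span of the reproducing kernels at the $t_i$, and the step is a second-order cone program with $O(n)$ variables and constraints.
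The third step has $k(d+1)$ variables whatever the value of $n$.

\begin{theorem}\label{thm:convex}
Under Assumption 1, uniformly over $\theta^\dagger\in\Theta_k$ with $p_j^\dagger(t)\ge\delta$ for all $j$ and $t$,
\[ \E\int_0^1W_1\big(G^n(t),G_{\theta^\dagger}(t)\big)^2\dd t\lesssim n^{-\frac{2s}{(4k-2)s+1}}. \]
\end{theorem}

The roots of $\pi_{\hat a}$ need not be real or smooth, and some may be far from every track, so Theorem~\ref{thm:stab} does not apply.
We replace it by two lemmas.

\begin{lemma}\label{lem:decode}
Any two candidates satisfy $W_1(G,G')\lesssim J_t(G)+J_t(G')$.
\end{lemma}

\begin{proof}
Put $\alpha=J_t(G)+J_t(G')$ and choose $v$ good for the $2k$ atoms.
It is enough to bound the distance between the images of $G$ and $G'$ under $x\mapsto\sin(\omega v\cdot x)$, and from now on the atoms are those of the images.
Write $\pi=\pi_{\hat a}(t,\cdot)$.
Its roots $\zeta_1,\dots,\zeta_k$ are bounded. Let $Z$ be their diameter.

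For one candidate, let $z$ be the atom farthest from the set of roots.
Let $\ell_0$ and $\ell_1$ be its distances to the nearest and the farthest root.
Then $D\le4\ell_1$, so $\pi(z)^2\ge\ell_0^{2k-2}\ell_1^2\ge\ell_0^mD/4$, and $\ell_0\le2\alpha$.
Thus every atom $z$ of either candidate lies within $2\alpha$ of a root, and
\begin{equation}\label{eq:pismall}
\pi(z)^2\le\alpha^{2k-1}(Z+4\alpha).
\end{equation}

We apply Lemma~\ref{lem:cut} in $\mathbb{C}$ to the $2k$ atoms together with the $k$ roots, giving the roots weight zero.
Let $S$ be a cut with gap $\ell$.
We must show that $|w_S|\ell\lesssim\alpha$, so we may assume that $\ell>2\alpha$.
Each atom is then on the same side as its nearest root.
Hence both sides contain roots, and $Z\ge\ell>2\alpha$.
Let $L$ be the Hermite interpolant of $\chi_S$ at the roots.
By~\eqref{eq:newton} and Lemma~\ref{lem:tree}, its coefficients are $\lesssim\ell^{-(k-1)}$.
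The moments of order less than $k$ of the two candidates differ by at most $2\alpha^{k-1}$, so their integrals of $L$ differ by $\lesssim(\alpha/\ell)^{k-1}$.

A tree spanning $\zeta_1,\dots,\zeta_k,z$ has $k$ edges, one of which has length at least $Z/k$.
By~\eqref{eq:newton}, Lemma~\ref{lem:tree} and~\eqref{eq:pismall}, at every atom $z$,
\[ |\chi_S(z)-L(z)|=\big|\pi(z)\,\chi_S[\zeta_1,\dots,\zeta_k,z]\big|\lesssim\frac{\alpha^{k-1/2}Z^{1/2}}{\ell^{k-1}Z}\le\Big(\frac\alpha\ell\Big)^{k-1}. \]
Therefore $|w_S|\lesssim(\alpha/\ell)^{k-1}\le\alpha/\ell$.
\end{proof}

\begin{lemma}\label{lem:normalize}
Let $e:[0,1]\to\R^k$ lie in $H^s$, and let $\beta>0$ satisfy $\|\nabla^se\|_{L^2}\le\beta$.
There is a function $g$ with $0<g\lesssim|e|+\beta$ such that $\|e_l/g\|_\B\lesssim1$ for each coordinate $l$.
\end{lemma}

\begin{proof}
Take $P$ from (S2) and let $g=(|P|^2+\beta^2)^{1/2}\lesssim|e|+\beta$.
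The functions $P_l/g$ and $\beta/g$ are bounded by one.
Their derivatives are polynomials of degree at most $3s$ divided by $g^3$.
They therefore have at most $3s+1$ intervals of monotonicity, and are bounded in $\B$.
So is $(e_l-P_l)/\beta$, and
\[ \frac{e_l}g=\frac{P_l}g+\frac{e_l-P_l}\beta\cdot\frac\beta g. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The true configuration is a candidate, so Lemma~\ref{lem:decode} bounds the error at time $t$ by a multiple of $J_t(G_{\theta^\dagger}(t))$.
Fix $v$, and let $J^{(1)}(t)$ and $J^{(2)}(t)$ be the two terms in the braces for this candidate.

The $M_l$ are bounded in $H^1$ and the $g_l$ are bounded.
With bins of width $b$, the integrated squared bias of $\tilde M_l$ is $\lesssim b^2$, and the variance and the empty bins contribute $\lesssim1/(nb)$.
Hence $\E\|\tilde M_l-M_l\|_{L^2}^2\lesssim n^{-2/3}$.
By Jensen's inequality, $\E\|J^{(2)}\|_{L^2}^2\lesssim n^{-2/(3k-3)}\le\gamma_n(m)^2$.

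Let $e=\hat a-a^\dagger$ and $H=(M_{j+l})_{0\le j,l<k}$.
Since $\pi_{a^\dagger}(t,z_j(t))=0$, we have $\sum_ja_j^\dagger M_{j+l}=0$, and therefore
\[ \sum_{j=0}^k\hat a_jM_{j+l}=(He)_l,\qquad e^\top He=\sum_jp_j^\dagger\,\pi_{\hat a}(t,z_j)^2\ge\delta\max_j\pi_{\hat a}(t,z_j)^2. \]
Put $\tau_Q=\sum_l[(He)_l\phi_T]_Q$ and $\beta_Q=h^s+\|\nabla^se_Q\|_{L^2}$.
Comparing $\hat a$ with $a^\dagger$ as in the proof of Theorem~\ref{thm:known} gives $h\sum_Q\tau_Q^2\lesssim\eta^2$, and~\eqref{eq:scale} gives $h\sum_Q\beta_Q^2\lesssim h^{2s}$.
Apply Lemma~\ref{lem:normalize} to $e_Q$, test $(He)_l\phi_T$ against $e_l/g$, and sum over $l$.
As $e^\top He\ge0$, we obtain
\[ \frac1h\int_QX\dd t\lesssim\tau_Q,\qquad\text{where }X=\frac{e^\top He}{|e|+\beta_Q}. \]
The coefficients of a monic polynomial are locally Lipschitz functions of its roots, so $|e|\lesssim D$.
If $D>\beta_Q$ it follows that $J^{(1)}\lesssim X^{1/m}$, and otherwise $J^{(1)}\le D\le\beta_Q$.
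Since $m\ge2$, Jensen's inequality gives
\[ \|J^{(1)}\|_{L^2}^2\lesssim h\sum_Q\big(\beta_Q^2+\tau_Q^{2/m}\big)\lesssim h^{2s}+\eta^{2/m}, \]
whose expectation is $\lesssim\gamma_n(m)^2$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now show that the rates cannot be improved, even if the weights and the noise law are revealed.

\begin{theorem}\label{thm:lower}
Let $p$ be a probability vector with positive entries.
Suppose either that its smallest entry is unique and $m=2r-1$, or that its entries are equal and $m=r$.
Let Assumptions 1 and 3 hold, and let $\delta$ be sufficiently small in terms of $k,q,s,R$ and $p$.
There is $c>0$, independent of $n$, such that for $n\ge2$ every estimator $\hat G$ satisfies
\[ \sup_{\theta^\dagger\in\Theta_r^*\cap\Theta_r(p)}\E\int_TW_1\big(\hat G(t),G_{\theta^\dagger}(t)\big)\dd t\ge c\,\gamma_n(m). \]
\end{theorem}

The integral is at most the corresponding $L^2$ norm.
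So, for small $\delta$, the rates in Theorems~\ref{thm:known}, \ref{thm:unknown} and~\ref{thm:convex} are optimal on $\Theta_r$, on $\Theta_r^*$, and on their subsets with the known weights above.

The usual moment matching construction~\cite{HK,WY} lets the two configurations have different weights.
Here the targets must switch between the two configurations from one window to the next, so both must carry the same weights.
We obtain them from a weighted version of the classical problem of finding the monic polynomial of least $L^1$ norm.

\begin{lemma}\label{lem:match}
Let $p_1,\dots,p_r>0$.
Suppose either that $p_1<p_j$ for all $j\ge2$ and $m=2r-1$, or that the $p_j$ are equal and $m=r$.
There are $x^0,x^1\in[0,1]^r$ such that the measures $\sum_jp_j\delta_{x^0_j}$ and $\sum_jp_j\delta_{x^1_j}$ are different but have the same moments of all orders less than $m$.
\end{lemma}

\begin{proof}
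The case $r=1$ is trivial.
For equal weights take the roots of $\prod_{j=1}^r(y-\frac j{r+1})$ and the roots of the same polynomial plus a small nonzero constant.
By Newton's identities their power sums of order less than $r$ agree.

In the other case, given $0=u_0\le u_1\le\dots\le u_m=1$, let $x^0_j=u_{2j-2}$ for all $j$, $x^1_1=1$, and $x^1_j=u_{2j-3}$ for $j\ge2$.
The difference $F$ of the two distribution functions equals $p_1>0$ on $(u_{2j-2},u_{2j-1})$ and $p_1-p_{j+1}<0$ on $(u_{2j-1},u_{2j})$.
It has the same sign as $\Pi(y)=\prod_{i=1}^{m-1}(y-u_i)$.
Choose $u_1,\dots,u_{m-1}$ to minimize
\[ I=\int_0^1F\,\Pi\dd y=\int_0^1|F|\,|\Pi|\dd y. \]

We claim that $u_0,\dots,u_m$ are then distinct.
If several nodes equal some $u\in(0,1)$, move the first of them to $u-\alpha$ and the last to $u+\alpha$, with $\alpha$ small.
Outside $[u-\alpha,u+\alpha]$ the function $F$ is unchanged and $|\Pi(y)|$ decreases by $\alpha^2|\Pi(y)|/(y-u)^2$.
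The integral over this interval is $O(\alpha^3)$.
So $I$ decreases, which is impossible.
If some of $u_1,\dots,u_{m-1}$ equal $0$, move the last of them to $\alpha$.
The integral outside $[0,\alpha]$ decreases by order $\alpha$ and the integral inside is $O(\alpha^2)$, which is again impossible.
The endpoint $1$ is treated in the same way.

We may therefore differentiate $I$ in each $u_i$.
Since $\Pi(u_i)=0$, this gives $\int F(y)\,\Pi(y)/(y-u_i)\dd y=0$ for $i=1,\dots,m-1$.
These $m-1$ quotients span the polynomials of degree at most $m-2$.
Integration by parts now gives the equality of the moments.
The two measures have disjoint supports, so they are different.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use Assouad's method, see~\cite{Tsybakov}.
Relabel so that $p_1$ is smallest, and take $x^0,x^1$ from Lemma~\ref{lem:match}.
Let $T_0=[0,\frac12]\times[0,1]^{q-1}$, and let $\psi\ge0$ be a smooth function that vanishes on $T_0$ but not on all of $T$.
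Define
\[ \mu^\circ_j=c_1\,j\,(\psi+\mathbb{I}_{j>r})\,\mathbf{e}_1, \]
with $c_1>0$ so small that $\|\mu_j^\circ\|_{H^s}\le R/2$.
Any $r+1$ of these tracks have diameter at least $c_1$ at all times.
The points $\mu_i^\circ(t_*)+\mu_j^\circ(u_*)$ are distinct unless $(\psi(t_*),\psi(u_*))$ lies on one of finitely many lines.
So for small $\delta$, condition~\eqref{eq:twotimes} holds with $t_*,u_*\notin T_0$.
We also require that $\delta\le\min\{c_1/2,p_1\}$.

Let $1/h=\lceil n^{1/(2ms+q)}\rceil$, and let $\mathcal{Q}$ be the set of windows contained in $T_0$, so that $|\mathcal{Q}|\ge h^{-q}/3$.
Fix a nonzero smooth function $0\le b\le1$ supported in the interior of $T$.
For $\sigma\in\{0,1\}^{\mathcal{Q}}$, let $\theta^\sigma$ have weights $p$ and tracks $\mu_j^\sigma=\mu_j^\circ$ for $j>r$ and
\[ \mu^\sigma_j(t)=\mu_j^\circ(t)+c_2h^s\sum_{Q\in\mathcal{Q}}b\Big(\frac{t-t_Q}h\Big)x_j^{\sigma_Q}\,\mathbf{e}_1\qquad\text{for }j\le r. \]
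The perturbation vanishes outside $T_0$ and has $H^s$ norm $\lesssim c_2$.
For small $c_2$, therefore, $\theta^\sigma\in\Theta_r^*\cap\Theta_r(p)$.

Suppose that $\sigma$ and $\sigma'$ differ only at $Q$.
The conditional densities of $y$ given $t$ agree outside $Q$.
For $t\in Q$ put $\alpha=c_2h^sb((t-t_Q)/h)$.
The difference of the densities is, up to sign,
\[ \sum_{j\le r}p_j\big(\phi_0(y-\alpha x^0_j\mathbf{e}_1)-\phi_0(y-\alpha x^1_j\mathbf{e}_1)\big). \]
By Taylor's theorem and Lemma~\ref{lem:match}, its modulus is at most $2\alpha^m\sup_{a\in[0,1]}|\partial_1^m\phi_0(y-a\mathbf{e}_1)|$.
Each density is at least $p_1\inf_{a\in[0,1]}\phi_0(y-a\mathbf{e}_1)$.
By Assumption 3, the $\chi^2$ divergence between the laws of one observation is at most $Cc_2^{2m}h^{2ms+q}\le Cc_2^{2m}/n$, where $C$ does not depend on $n$ or $c_2$.
This also bounds the Kullback--Leibler divergence.
For small $c_2$, Pinsker's inequality shows that the laws of the two samples are within total variation distance $\frac12$.

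On $Q$ the configuration depends only on $\sigma_Q$.
The $W_1$ distance between its two possible values at time $t$ is a fixed positive multiple of $\alpha$, so its integral over $Q$ is $c_3h^{s+q}$ with $c_3>0$.
Draw $\sigma$ uniformly at random.
The triangle inequality and the bound on total variation give
\[ \E\int_QW_1\big(\hat G(t),G_{\theta^\sigma}(t)\big)\dd t\ge\tfrac14c_3h^{s+q}. \]
Summing over $Q\in\mathcal{Q}$ gives the lower bound $c_3h^s/12$, which is of order $\gamma_n(m)$.
\end{proof}

\begin{remark}
Some questions remain.
We have not determined the exponent for known weights that are not all equal but whose smallest value is repeated.
The estimators use $s$, $R$, $r$ and $\delta$, and we have not tracked the dependence of the constants on $k$ and $d$.
The convex program is analyzed only for $q=1$, known noise and the rate without separation.
\end{remark}

\end{document}
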